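\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lemma}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\mfgl}{\mathfrak{gl}}
\newcommand{\mfsl}{\mathfrak{sl}}
\newcommand{\mfso}{\mathfrak{so}}
\newcommand{\mfsp}{\mathfrak{sp}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\SB}{\mathcal{SB}}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\ot}{\otimes}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\gr}{gr}
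\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Twisted Yangians of small rank by linearization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the isomorphisms, due to Guay, Regelskis and Wendlandt, which express the twisted Yangians of $\mfsp_2$, $\mfso_3$ and $\mfso_4$ through Olshanskii's twisted Yangians and the Molev--Ragoucy reflection algebras. The seven symmetric pairs, and the special and extended versions of the algebras, are covered by one statement in which a scalar series is left arbitrary. Bijectivity is checked on linear terms, where the maps reduce to the classical isomorphisms of Lie algebras.
\end{abstract}

\maketitle

\section{Introduction}

Twisted Yangians are subalgebras of Yangians generated by solutions of Sklyanin's reflection equation \cite{Sk}. They were defined by Olshanskii \cite{Ol} in types AI and AII, by Molev and Ragoucy \cite{MR} in type AIII, and by Guay and Regelskis \cite{GR} in types B, C and D. Guay, Regelskis and Wendlandt showed that these families overlap in the way suggested by the isomorphisms $\mfsp_2\cong\mfsl_2\cong\mfso_3$ and $\mfso_4\cong\mfsl_2\oplus\mfsl_2$. This is the main result of \cite{GRW}. It consists of the propositions and corollaries of Section 4 of that paper, which we collect in Theorem \ref{T:main}. (The supplementary comparison with Drinfeld's original presentation, in Section 5 of \cite{GRW}, is not discussed here.)

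These isomorphisms have since been used in representation theory \cite{GRW2} and in the derivation of current presentations \cite{Re1}. The pair $(\mfso_4,\mfso_3)$, left aside in \cite{GRW}, is treated in \cite{Re2}. Lu's classification of coideal quantizations \cite{Lu} offers another way to compare twisted Yangians, once they have been placed in the Yangian of the same simple Lie algebra and their classical limits are known.

The proof in \cite{GRW} starts from the isomorphisms of untwisted Yangians found by Arnaudon, Molev and Ragoucy \cite{AMR} and proceeds case by case. Surjectivity comes from formulas for individual matrix entries, and the passage to quotients from computations with quantum and Sklyanin determinants. The extended reflection algebras are handled through the decomposition theorems of \cite{GR}.

The proof below rests on two observations. First, the special twisted Yangian, the extended twisted Yangian and the extended reflection algebra are all generated by one matrix $x(u)\Si(u)$, for three choices of the scalar series $x(u)$. Second, a formal inverse function theorem reduces every question of injectivity or surjectivity to a linear one, and the linear part of our maps is a multiple of the isomorphism of Lie algebras. No matrix entries, determinants or centres need to be computed. The isomorphisms of \cite{AMR} are obtained along the way, and the structure theorems of \cite{GR} are not used. We quote only the standard facts (F1)--(F5) of Section \ref{S:3}.

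The formulas for the isomorphisms, and the idea of restricting the maps of \cite{AMR}, belong to \cite{GRW}. Those maps come from the fusion procedure \cite{KRS}. Lemma \ref{L:inv} is an abstract form of the familiar leading term arguments of \cite{MNO}, \cite[Theorem 3.1]{MR} and \cite{AMR}; one such argument also gives surjectivity for $\mfso_3$ in \cite{GRW}. For the description of extended Yangians by adjoining central variables, see \cite{We}.

Section \ref{S:2} fixes the notation for symmetric pairs and $R$-matrices. Section \ref{S:3} defines the algebras and proves the inverse function theorem. The isomorphisms are stated and proved in Section \ref{S:4}.

\section{$R$-matrices and symmetric pairs}\label{S:2}

\subsection{Preliminaries}

Index a basis of $V=\C^N$ by $-n,\dots,n$, omitting $0$ if $N=2n$. Define two transpositions by $E_{ij}^{t_+}=E_{-j,-i}$ and $E_{ij}^{t_-}=\mathrm{sign}(ij)E_{-j,-i}$. Put $t=t_+$ and $\ka=N/2-1$ for $\g=\mfso_N$, and put $t=t_-$ and $\ka=N/2+1$ for $\g=\mfsp_N$. Then $\g=\{X: X^t=-X\}$. Subscripts on matrices indicate tensor factors. Let $P$ be the flip of $V\ot V$, and let $Q$ be its transpose in either factor. The operator $Q$ has rank one, and
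\begin{equation}\label{Q}
X_1Q=X_2^tQ,\qquad QX_1=QX_2^t,\qquad X_2Q=0\ \text{ only if }X=0 .
\end{equation}
We write $P_{ij}$ for the flips of a tensor power of $\C^2$. The matrices
\[
R(u)=I-\frac Pu+\frac Q{u-\ka}\quad\text{on }V\ot V,\qquad R^\circ(u)=I-\frac{P_{12}}u\quad\text{on }\C^2\ot\C^2
\]
satisfy the Yang--Baxter equation $R_{12}(u)R_{13}(u+v)R_{23}(v)=R_{23}(v)R_{13}(u+v)R_{12}(u)$.

Let $K=E_{11}-E_{-1,-1}\in\mfgl_2$ and $q,q'\in\{0,1\}$. In $t_\pm$ and in the names of algebras, $\pm$ means $+$ if $q=1$ and $-$ if $q=0$. The sign $\pm'$ depends on $q'$ in the same way. On $\C^2$ we have $X^{t_+}=KX^{t_-}K$, and the partial transpose $P_{12}^{t_-}$ equals $I-P_{12}$. Hence
\begin{equation}\label{RR}
R^\circ(1-u)^{t_\pm}=\frac u{u-1}K_i^qR^\circ(u)K_i^q\quad(i=1,2),\qquad R(u)=\frac{u-1}{u-2}R^\circ(u/2)\quad\text{for }\mfsp_2 .
\end{equation}

\subsection{Symmetric pairs of small rank}

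We realize $V$ as in the following table, and set $\rho(X)=\mcG X\mcG^{-1}$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c|l}
\g&\ka&V&\pi&\mcG&\g^\rho\\ \hline
\mfsp_2&2&\C^2&X&K^q&\mfsp_2,\ \mfgl_1\\
\mfso_3&1/2&\mathrm{Sym}^2\C^2&(X_1+X_2)|_V&(K_1K_2)^q|_V&\mfso_3,\ \mfso_2\\
\mfso_4&1&\C^2\ot\C^2&X_1+X'_2&K_1^qK_2^{q'}&\mfso_4,\ \mfgl_2,\ \mfso_2\oplus\mfso_2
\end{array}
\]
The last column corresponds to $q=0,1$ in the first two rows and to $(q,q')=(0,0),(1,0),(1,1)$ in the third. These are the matrices $\mcG$ used in \cite[Section 4]{GRW}. They satisfy $\mcG^2=I$ and $\mcG^t\in\{\mcG,-\mcG\}$. Set $\mcG(u)=(I-4u\mcG)/(1-4u)$ for $\mfso_3$, and $\mcG(u)=\mcG$ otherwise. Then $\mcG(u)\mcG(-u)=I$.

In the first two rows, the linear map $X\mapsto\pi(X)$ is injective on $\mfgl_2$ and takes $\mfsl_2$ onto $\g$. In the third, $(X,X')\mapsto\pi(X,X')$ is injective on $\mfgl_2\oplus\mfsl_2$ and takes $\mfsl_2\oplus\mfsl_2$ onto $\g$.

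With $e_{i,j}=e_i\ot e_j$, the ordered bases of $V$ for $\mfso_3$ and $\mfso_4$ are
\[
e_{-1,-1},\ \ \tfrac1{\sqrt2}(e_{-1,1}+e_{1,-1}),\ \ {-e_{1,1}}\qquad\text{and}\qquad e_{-1,-1},\ \ e_{-1,1},\ \ e_{1,-1},\ \ {-e_{1,1}} .
\]
In these bases the tensor square of the skew form on $\C^2$ has Gram matrix $(-\delta_{i,-j})$, so $t$ is induced by $t_-\ot t_-$. For $\mfso_3$, let $\Pi=\frac12R^\circ(-1)$ be the symmetrizer. If $M$ is a matrix on $\C^2\ot\C^2$ with entries in any algebra, put $\ol M=\Pi M|_V$. Then
\begin{equation}\label{bar}
\ol{P_{12}M}=\ol{MP_{12}}=\ol M,\qquad \ol M^{\,t}=\ol{M^{t_-\ot t_-}},\qquad \ol{MM'}=\ol M\;\ol{M'}\ \text{ if }\ \Pi M=\Pi M\Pi .
\end{equation}

\section{Yangians, twisted Yangians and their linearization}\label{S:3}

Every matrix series $M(u)=\sum_{r\ge0}M^{(r)}u^{-r}$ below has an invertible complex matrix as its constant term. We write $\gen M$ for the algebra generated by the entries of all the $M^{(r)}$, and similarly for several series. Scalar series have the form $x(u)=1+\sum_{r\ge1}x_ru^{-r}$, with coefficients in a commutative algebra. We call $x(u)$ \emph{generic} if the $x_r$ are algebraically independent.

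\subsection{Yangians and extended Yangians}

\begin{defn}
The extended Yangian $X(\g)=\gen T$ is defined by $T^{(0)}=I$ and
\begin{equation}\label{RTT}
R(u-v)T_1(u)T_2(v)=T_2(v)T_1(u)R(u-v).
\end{equation}
The Yangian $Y(\g)=\gen\mcT$ is defined by the same relations together with $\mcT(u+\ka)^t=\mcT(u)^{-1}$. Replacing $(R,t,\ka)$ by $(R^\circ,t_-,1)$ gives $Y(2)=\gen{T^\circ}$ and $SY(2)=\gen{\mcT^\circ}$.
\end{defn}

By \eqref{RR}, the last two algebras are $X(\mfsp_2)$ and $Y(\mfsp_2)$ with $u$ rescaled. In a tensor product of two algebras of type A, the second factor is marked by $\bullet$ in place of $\circ$. We use the following facts.

\begin{itemize}
\item[(F1)] For a generic $y(u)$, the formula $T(u)=y(u)\mcT(u)$ identifies $X(\g)$ with $\gen y\ot Y(\g)$. The same holds for $Y(2)$ and $SY(2)$ \cite[Theorem 3.1, Corollary 3.2]{AMR}.
\item[(F2)] Filter $SY(2)$ by giving degree $r$ to the entries of $\mcT^{\circ(r)}$. Then $\gr SY(2)$ is the polynomial algebra in the entries $(1,1)$, $(1,-1)$, $(-1,1)$ of the $\mcT^{\circ(r)}$, $r\ge1$ \cite[Corollary 3.7, Remark 3.8]{AMR}.
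\end{itemize}

The defining relations are invariant under shifts of $u$. We may therefore use
\[
L(u)=\mcT(u-\ka/2),\qquad L^\circ(u)=\mcT^\circ(u-1/2)
\]
as generating matrices, subject to the same relations.

\subsection{Twisted Yangians and reflection algebras}

\begin{defn}
Put $S(u)=T(u-\ka/2)\mcG(u)T(-u+\ka/2)^t$ and $S^\circ(u)=T^\circ(u)T^\circ(-u)^{t_\pm}$. Define $\Si(u)$ and $\Si^\circ(u)$ in the same way from $\mcT$ and $\mcT^\circ$. The twisted Yangians are
\[
X(\g,\mcG)^{tw}=\gen S,\qquad Y(\g,\mcG)^{tw}=\gen\Si,\qquad Y^\pm(2)=\gen{S^\circ},\qquad SY^\pm(2)=\gen{\Si^\circ}.
\]
The reflection algebras are $\mcB(2,q)=\gen{T^\circ(u)K^qT^\circ(-u)^{-1}}$ and $\SB(2,q)=\gen{\mcT^\circ(u)K^q\mcT^\circ(-u)^{-1}}$.
\end{defn}

\begin{defn}
The extended reflection algebra $\wt X(\g,\mcG)^{tw}=\gen{\wt S}$ is defined by $\wt S^{(0)}=\mcG$ and
\begin{equation}\label{RE}
R(u-v)\wt S_1(u)R(u+v)\wt S_2(v)=\wt S_2(v)R(u+v)\wt S_1(u)R(u-v).
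\end{equation}
Replacing $\mcG$, $R$ by $K^q$, $R^\circ$ gives $\wt\mcB(2,q)=\gen{\wt B^\circ}$. Replacing $\mcG$, $R(u-v)$, $R(u+v)$ by $I$, $R^\circ(u-v)$, $R^\circ(-u-v)^{t_\pm}$ gives $\wt Y^\pm(2)=\gen{\wt S^\circ}$.
\end{defn}

We abbreviate the algebras attached to $(\g,\mcG)$ to $X^{tw}$, $Y^{tw}$ and $\wt X^{tw}$. The generating matrices of the Molev--Ragoucy algebras in \cite{GRW} are $(-1)^q$ times ours. Three more facts are needed.

\begin{itemize}
\item[(F3)] The matrix $\Si(u)$ satisfies \eqref{RE} \cite[Section 4]{GR}.
\item[(F4)] The symmetry relation $\Si^\circ(-u)^{t_\pm}=\Si^\circ(u)\pm\frac1{2u}\big(\Si^\circ(u)-\Si^\circ(-u)\big)$ holds \cite[Section 3]{MNO}. Taking its trace shows that $\tr\Si^\circ(u)$ is even.
\item[(F5)] The algebra $\mcB(2,q)$ is the tensor product of $\SB(2,q)$ with a polynomial algebra in a countably infinite set of variables \cite[Section 3.2]{MR}. This is used only in the last sentence of Section \ref{S:4}.
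\end{itemize}

The definitions give
\begin{equation}\label{LL}
\Si(u)=L(u)\mcG(u)L(-u)^{-1},\qquad B^\circ(u):=\Si^\circ(u-\tfrac12)K^q=L^\circ(u)K^qL^\circ(-u)^{-1}.
\end{equation}
Let $e(u)=y(u)y(-u)$. This series is even, and its coefficients $e_{2r}=2y_{2r}+\cdots$ are algebraically independent. By (F1), $S(u)=e(u-\ka/2)\Si(u)$ and $S^\circ(u)=e(u)\Si^\circ(u)$. Hence $S(u)S(-u)$ is the scalar $w(u)=e(u-\ka/2)e(u+\ka/2)$. Here $w_r-2e_r$ is a polynomial in $e_1,\dots,e_{r-1}$ without constant term, so the $w_r$ and the $e_r$ generate the same subalgebra and the same ideal. Therefore
\begin{equation}\label{split}
X^{tw}=\gen e\ot Y^{tw},\qquad Y^\pm(2)=\gen e\ot SY^\pm(2),
\end{equation}
the second equality being the first for $\mfsp_2$, with $u$ rescaled. The usual projections $X^{tw}\to X^{tw}/(w(u)-1)=Y^{tw}$ and $Y^\pm(2)\to SY^\pm(2)$ are both given by $e(u)\mapsto1$.

Finally, for $\g=\mfsp_2$ the substitutions
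\begin{equation}\label{subst}
\wt S(2u)=\wt B^\circ(u)=\wt S^\circ(u-\tfrac12)K^q
\end{equation}
turn the three reflection equations into one another, by \eqref{RR} and because $K_1K_2$ commutes with $R^\circ(u)$. They identify $\wt X(\mfsp_2,K^q)^{tw}$, $\wt\mcB(2,q)$ and $\wt Y^\pm(2)$; compare \cite[Proposition 4.3]{MR}.

\subsection{Linearization}

Let $A$ be generated by one or several series $M(u)$. Giving degree $r$ to the entries of $M^{(r)}$ defines a filtration $\C=A_0\subset A_1\subset\cdots$.

For $A=Y(\g)$ and $A=\wt X^{tw}$, the algebra $\gr A$ is commutative. Indeed, \eqref{RTT} and \eqref{RE} express the entries of $[M_1(u),M_2(v)]$ as combinations of products of an entry of $M(u)$ and an entry of $M(v)$. The coefficients are rational functions whose expansions in $u^{-1}$ contain only monomials $u^iv^j$ with $i+j<0$. So $[M_1^{(r)},M_2^{(s)}]$ has entries in $A_{r+s-1}$.

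A \emph{tangent vector} to $A$ of degree $r\ge1$ is a linear form $\la$ on $A_r$ which vanishes on
\[
D_r=A_{r-1}+\sum_{0<i<r}A_iA_{r-i}.
\]
If $M(u)$ is any series such that each $M^{(s)}$ has entries in $A_s$, define the complex matrix
\[
\partial M=\partial_\la M=\la(M^{(r)})\,(M^{(0)})^{-1}.
\]
A tangent vector is determined by these matrices for the generating series of $A$. Since $\la$ vanishes on $D_r$, we have $\partial M=0$ if $M$ has complex coefficients, and
\begin{equation}\label{rules}
\partial(MM')=\partial M+M^{(0)}(\partial M')(M^{(0)})^{-1},\qquad \partial\big(M(au+b)\big)=a^{-r}\,\partial M .
\end{equation}
Also $\partial\ol M=\ol{\partial M}$ if $M^{(0)}$ commutes with $\Pi$.

\begin{lemma}\label{L:inv}
Let $\varphi:A\to A'$ be a homomorphism of filtered algebras, and let $\varphi^*:\la\mapsto\la\circ\varphi$ be the induced map on tangent vectors.
\begin{enumerate}
\item[(a)] If $\varphi^*$ is injective in every degree, then $\varphi(A_r)=A'_r$ for all $r$.
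\item[(b)] Suppose that $\gr A$ is commutative and that $\gr A'$ is a polynomial algebra on homogeneous generators. If $\varphi^*$ is surjective in every degree, then $\varphi$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The hypothesis says that $A'_r=\varphi(A_r)+D'_r$. By induction on $r$, we have $D'_r\subset\varphi(A_r)$.

(b) The hypothesis says that $A_r/D_r\to A'_r/D'_r$ is injective. Lift a basis of each $A_r/D_r$ to $\gr A$. The lifts generate $\gr A$, and their images are polynomials with no constant terms and with linearly independent linear parts. Such polynomials are algebraically independent, since the lowest homogeneous component of a relation between them would be a relation between their linear parts. So $\gr\varphi$ is injective, and hence so is $\varphi$.
\end{proof}

\section{Isomorphisms in small rank}\label{S:4}

\subsection{Statement of the result}

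Whenever three expressions are listed, they refer to $\mfsp_2$, $\mfso_3$ and $\mfso_4$, in this order. Put $u_-=2u-\frac12$ and $u_+=2u+\frac12$. From $2\times2$ matrix series $M$ and $M'$ we form the following series on $V$:
\begin{equation}\label{F}
M(u/2),\qquad \frac{4u}{4u-1}\;\ol{M_1(u_-)R^\circ(4u)M_2(u_+)},\qquad M_1(u)M'_2(u).
\end{equation}
For $M(u)=S^\circ(u-\frac12)K^q$ and $M'(u)=S^\bullet(u-\frac12)K^{q'}$, they become, by \eqref{RR},
\begin{equation}\label{FS}
\begin{gathered}
S^\circ(\tfrac u2-\tfrac12)K^q,\qquad \ol{S_1^\circ(2u-1)R^\circ(1-4u)^{t_\pm}S_2^\circ(2u)(K_1K_2)^q},\\
S_1^\circ(u-\tfrac12)K_1^q\,S_2^\bullet(u-\tfrac12)K_2^{q'}.
\end{gathered}
\end{equation}

\begin{thrm}[{\cite[Section 4]{GRW}}]\label{T:main}
Consider the assignment which sends $S(u)$ to \eqref{FS}.
\begin{enumerate}
\item[(i)] For $\g=\mfsp_2,\mfso_3$, it defines an isomorphism $X^{tw}\to Y^\pm(2)$.
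\item[(ii)] For $\g=\mfso_4$, it defines an embedding $X^{tw}\to Y^\pm(2)\ot Y^{\pm'}(2)$. Composing it with the projection in one factor gives isomorphisms onto $SY^\pm(2)\ot Y^{\pm'}(2)$ and $Y^\pm(2)\ot SY^{\pm'}(2)$.
\item[(iii)] The isomorphisms in {\rm(i)} and {\rm(ii)} restrict to subalgebras, and also descend to quotients, to give $Y^{tw}\cong SY^\pm(2)$ and $Y^{tw}\cong SY^\pm(2)\ot SY^{\pm'}(2)$ respectively.
\item[(iv)] For $\g=\mfsp_2,\mfso_3$, the same assignment with $\wt S$, $\wt S^\circ$ in place of $S$, $S^\circ$ defines an isomorphism $\wt X^{tw}\to\wt Y^\pm(2)$.
\item[(v)] In the targets of these isomorphisms, $\wt Y^\pm(2)$, $Y^\pm(2)$, $SY^\pm(2)$ may be replaced by $\wt\mcB(2,q)$, $\mcB(2,q)$, $\SB(2,q)$, and likewise for $q'$. For $\wt X^{tw}$ and $Y^{tw}$, the isomorphisms are then given by \eqref{F}, with $M$ and $M'$ the generating matrices.
\end{enumerate}
\end{thrm}

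\subsection{Yangians of small rank}

Let $\mcA=SY(2)\ot SY(2)$ for $\mfso_4$, and $\mcA=SY(2)$ otherwise. The next result and the $R$-matrix identities in its proof are due to \cite[Section 4]{AMR}. We include the verification of the relations for completeness.

\begin{prop}\label{P:psi}
There is an isomorphism of filtered algebras $\psi:Y(\g)\to\mcA$ which sends $L(u)$ to
\[
L^\circ(u/2),\qquad \ol{L_1^\circ(u_-)L_2^\circ(u_+)},\qquad L_1^\circ(u)L_2^\bullet(u).
\]
\end{prop}

\begin{proof}
For $\mfsp_2$, the relations hold by \eqref{RR}. Otherwise $V\ot V\subset(\C^2)^{\ot4}$. For $\mfso_3$ we extend the bar notation using the projector $\Pi_{12}\Pi_{34}$, and for $\mfso_4$ bars are to be ignored. Transposing $P=\ol{P_{13}P_{24}}$ gives $Q=\ol{(I-P_{13})(I-P_{24})}$. Thus $J:=\ol{P_{13}+P_{24}}$ equals $I+P-Q$.

For $\mfso_4$, the relation $L(u+1)^t=L(u)^{-1}$ is clearly preserved. So is \eqref{RTT}, since
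\[
R^\circ_{13}(z)R^\circ_{24}(z)=I-\frac Jz+\frac P{z^2}=\frac{z-1}zR(z).
\]

For $\mfso_3$, put $\La(u)=L_1^\circ(u_-)L_2^\circ(u_+)$. Relation \eqref{RTT} for $L^\circ$ gives $\Pi\La(u)=L_2^\circ(u_+)L_1^\circ(u_-)\Pi$. So $\Pi\La=\Pi\La\Pi$, and by \eqref{bar},
\[
\ol{\La(u+\tfrac12)}^{\,t}=\ol{L_2^\circ(u_++1)^{t_-}L_1^\circ(u_-+1)^{t_-}}=\ol{\La(u)^{-1}}=\ol{\La(u)}^{\,-1}.
\]
Next, let $z=2(u-v)$ and $\mathbf R=R^\circ_{14}(z-1)R^\circ_{24}(z)R^\circ_{13}(z)R^\circ_{23}(z+1)$. Four applications of \eqref{RTT} give
\[
\mathbf R\,\La_{12}(u)\La_{34}(v)=\La_{34}(v)\La_{12}(u)\,\mathbf R .
\]
The Yang--Baxter equation gives $\Pi_{12}\mathbf R=\Pi_{12}\mathbf R\Pi_{12}$ and $\Pi_{34}\mathbf R=\Pi_{34}\mathbf R\Pi_{34}$, so we may put a bar on each factor. To compute $\ol{\mathbf R}$, use the identity
\[
\Pi_{12}R^\circ_{1k}(z-1)R^\circ_{2k}(z)=\Big(I-\frac{P_{1k}+P_{2k}}z\Big)\Pi_{12}\qquad(k=3,4).
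\]
By \eqref{bar}, $\ol{P_{ik}}=\ol{P_{i4}P_{i3}}=J/2$ for $i\le2<k$, and $\ol{P_{14}P_{23}}=P$. Therefore
\[
\ol{\mathbf R}=\ol{\Big(I-\frac{P_{14}+P_{24}}z\Big)\Big(I-\frac{P_{13}+P_{23}}{z+1}\Big)}=I-\frac{2J}{z+1}+\frac{2P}{z(z+1)}=\frac{z-1}{z+1}R(u-v).
\]

So $\psi$ is a filtered homomorphism in all three cases. The relation $L(u+\ka)^tL(u)=I$ shows that $\la\mapsto\partial L$ embeds the tangent vectors to $Y(\g)$ of degree $r$ into $\g$. By (F2), the corresponding map for $\mcA$ is a bijection onto $\mfsl_2$ or $\mfsl_2\oplus\mfsl_2$. By \eqref{rules}, $\psi^*$ becomes $\ka^r\pi$, which is a bijection onto $\g$. Lemma \ref{L:inv} now applies.
\end{proof}

In particular, $\gr Y(\g)$ is a polynomial algebra, and $\partial L$ takes every value in $\g$ in each degree.

\subsection{Twisted Yangians with an arbitrary scalar factor}

Let $F(M)$ denote the series \eqref{F}, where for $\mfso_4$ we take $M'=B^\bullet$. Let $\mcA^\bullet=\gen{B^\bullet}=SY^{\pm'}(2)$ for $\mfso_4$, and $\mcA^\bullet=\C$ otherwise. For a central scalar series $x$ we have $F(xM)=\hat xF(M)$, where $\hat x(u)$ is
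\[
x(u/2),\qquad x(u_-)x(u_+),\qquad x(u).
\]

\begin{prop}\label{P:key}
Let $x(u)$ be a scalar series over any commutative algebra $C$. Then the map $\mathrm{id}\ot\psi:C\ot Y(\g)\to C\ot\mcA$ restricts to an isomorphism
\[
\gen{\hat x\Si}\to\gen{xB^\circ}\ot\mcA^\bullet,\qquad \hat x\Si\mapsto F(xB^\circ).
\]
\end{prop}

\begin{proof}
The formula amounts to $\psi(\Si)=F(B^\circ)$. For $\mfsp_2$ and $\mfso_4$ this is immediate from \eqref{LL}. For $\mfso_3$, relation \eqref{RTT} gives $L_1^\circ(-u_-)^{-1}R^\circ(4u)L_2^\circ(u_+)=L_2^\circ(u_+)R^\circ(4u)L_1^\circ(-u_-)^{-1}$. Hence
\[
B_1^\circ(u_-)R^\circ(4u)B_2^\circ(u_+)=\La(u)\Big((K_1K_2)^q-\frac{P_{12}}{4u}\Big)P_{12}\La(-u)^{-1}P_{12}.
\]
The factor in large parentheses commutes with $\Pi$ and acts on $V$ as $\frac{4u-1}{4u}\mcG(u)$. The formula follows by \eqref{bar}.

Since $\mathrm{id}\ot\psi$ is injective, it remains to show that the inclusion $\gen{F(M)}\subset\gen M\ot\mcA^\bullet$ is an equality for $M=xB^\circ$. Filter the smaller algebra by $F(M)$, and the larger one by $M$ and, for $\mfso_4$, by $B^\bullet$. By Lemma \ref{L:inv}(a), it suffices to show that a tangent vector of degree $r$ to the larger algebra is determined by $\partial F(M)$. By \eqref{rules},
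\[
\partial F(M)=\ka^r\pi(\partial M)\quad\text{for }\mfsp_2,\ \mfso_3,\qquad \partial F(M)=\pi(\partial M,\partial B^\bullet)\quad\text{for }\mfso_4 .
\]
The injectivity of $\pi$ finishes the proof, provided that $X'=\partial B^\bullet=\partial\Si^\bullet$ has trace zero. For odd $r$ this holds by (F4). For even $r$ it holds because $B^\bullet(u)B^\bullet(-u)=I$ gives $X'+K^{q'}X'K^{q'}=0$.
\end{proof}

\subsection{Extended reflection algebras}

The next statement can also be extracted from the decomposition theorems of \cite{GR}; see \cite[Section 2.6]{Re1}. We obtain it by linearizing two residues of the reflection equation. The first is the one used in \cite[Proposition 2.1]{MR}, and the second is the analogue of the one used for \eqref{RTT} in \cite[Section 2]{AMR}.

\begin{prop}\label{P:ext}
If $x(u)$ is generic, then $\wt S\mapsto x\Si$ defines an isomorphism $\wt X^{tw}\to\gen{x\Si}$.
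\end{prop}

\begin{proof}
By (F3), the assignment defines a filtered homomorphism $\varphi:\wt X^{tw}\to\gen x\ot Y(\g)$ with image $\gen{x\Si}$. We prove injectivity by Lemma \ref{L:inv}(b). Fix $r$ and let $\g_r=\{X\in\g:X+(-1)^r\rho(X)=0\}$. For a tangent vector to the target, \eqref{LL} and \eqref{rules} give
\[
\partial(x\Si)=(\partial x)I+\partial L-(-1)^r\rho(\partial L),
\]
and this takes every value in $\C I\oplus\g_r$. So it suffices to show that $X=\partial_\la\wt S$ lies in $\C I\oplus\g_r$ for every tangent vector $\la$ to $\wt X^{tw}$ of degree $r$.

Clear denominators in \eqref{RE}. Setting $v=-u$ and $v=u-\ka$ gives, respectively,
\begin{align*}
R(2u)\wt S_1(u)\wt S_1(-u)&=\wt S_2(-u)\wt S_2(u)R(2u),\\
Q\,\wt S_1(u)R(2u-\ka)\wt S_2(u-\ka)&=\wt S_2(u-\ka)R(2u-\ka)\wt S_1(u)\,Q .
\end{align*}
Apply $\la$ to the coefficients of $u^{-r}$. The first identity gives $Z_1=(-1)^rZ_2$ for $Z=X+(-1)^r\rho(X)$, so $Z$ is scalar. The second says that $(X_1+X_2)\mcG_1\mcG_2$ commutes with $Q$. By \eqref{Q}, so does $\mcG_1\mcG_2$, and hence so does $X_1+X_2$. As $Q$ has rank one, $(X^t+X)_2Q=(X_1+X_2)Q$ is a multiple of $Q$, so $X^t+X$ is scalar. Thus $X=cI+X'$ with $X'\in\g$. Now $X'+(-1)^r\rho(X')$ is a scalar matrix in $\g$, so it is zero.
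\end{proof}

\subsection{Proof of Theorem \ref{T:main}}

We make three choices of $x(u)$. Note that $\hat x_r$ is a nonzero multiple of $x_r$ plus a polynomial in $x_1,\dots,x_{r-1}$, and that $\hat x$ is even if $x$ is.

\smallskip
First take $x=1$. Proposition \ref{P:key} says that $\psi$ maps $Y^{tw}$ isomorphically onto $SY^\pm(2)\ot\mcA^\bullet$.

\smallskip
Next take $x(u)=e(u-\frac12)$, so that $\hat x(u)=\hat e(u-\ka/2)$ and $x(u)B^\circ(u)=S^\circ(u-\frac12)K^q$. By the note above, $e\mapsto\hat e$ defines an automorphism $\alpha$ of $\gen e=\C[e_2,e_4,\dots]$. By \eqref{split}, we obtain an isomorphism
\[
\alpha\ot\psi:\ X^{tw}\to\gen e\ot SY^\pm(2)\ot\mcA^\bullet=Y^\pm(2)\ot\mcA^\bullet,\qquad S\mapsto F(xB^\circ).
\]
This proves (i). For $\mfso_4$, the tensor product of $e\mapsto e^\circ e^\bullet$ with $\psi$ is a homomorphism $X^{tw}\to Y^\pm(2)\ot Y^{\pm'}(2)$ which sends $S(u)$ to \eqref{FS}. Its composition with either projection, $e^\circ\mapsto1$ or $e^\bullet\mapsto1$, is the isomorphism $\alpha\ot\psi$, with $\gen e$ attached to the other factor. In particular it is injective, which proves (ii). The map $\alpha\ot\psi$ restricts to $\psi$ on $Y^{tw}$, and it induces $\psi$ upon setting $e=1$. This proves (iii).

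\smallskip
Finally take $x$ generic, so that $\hat x$ is generic too. For $\g=\mfsp_2,\mfso_3$ we obtain
\[
\wt X^{tw}\cong\gen{\hat x\Si}\cong\gen{xB^\circ}\cong\wt\mcB(2,q)\cong\wt Y^\pm(2).
\]
The first two isomorphisms are Propositions \ref{P:ext} and \ref{P:key}. The last two come from Proposition \ref{P:ext} for $\mfsp_2$ and from \eqref{subst}. The matrix $\wt S$ goes to $F(\wt B^\circ)$, which proves (iv) and the part of (v) concerning $\wt\mcB(2,q)$.

By \eqref{LL}, the shift automorphism $L^\circ\mapsto\mcT^\circ$ of $SY(2)$ takes $B^\circ$ to the generating matrix of $\SB(2,q)$. This gives $SY^\pm(2)\cong\SB(2,q)$ and the part of (v) concerning $Y^{tw}$. By \eqref{split} and (F5), this isomorphism extends to $Y^\pm(2)\cong\mcB(2,q)$, as observed in \cite[Section 4.2]{MR}, and the rest of (v) follows. \qed

\begin{thebibliography}{GRW2}

\bibitem[AMR]{AMR} D. Arnaudon, A. Molev, E. Ragoucy, \emph{On the $R$-matrix realization of Yangians and their representations}, Ann. Henri Poincar\'e \textbf{7} (2006), 1269--1325. arXiv:math/0511481.

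\bibitem[GR]{GR} N. Guay, V. Regelskis, \emph{Twisted Yangians for symmetric pairs of types B, C, D}, Math. Z. \textbf{284} (2016), 131--166. arXiv:1407.5247.

\bibitem[GRW]{GRW} N. Guay, V. Regelskis, C. Wendlandt, \emph{Twisted Yangians of small rank}, J. Math. Phys. \textbf{57} (2016), 041703. arXiv:1602.01418.

\bibitem[GRW2]{GRW2} N. Guay, V. Regelskis, C. Wendlandt, \emph{Representations of twisted Yangians of types B, C, D: I}, Selecta Math. (N.S.) \textbf{23} (2017), 2071--2156. arXiv:1605.06733.

\bibitem[KRS]{KRS} P. Kulish, N. Reshetikhin, E. Sklyanin, \emph{Yang--Baxter equation and representation theory: I}, Lett. Math. Phys. \textbf{5} (1981), 393--403.

\bibitem[Lu]{Lu} K. Lu, \emph{Classification of twisted Yangians as coideal subalgebras of Yangians}, arXiv:2610.25003.

\bibitem[MNO]{MNO} A. Molev, M. Nazarov, G. Olshanskii, \emph{Yangians and classical Lie algebras}, Russian Math. Surveys \textbf{51} (1996), 205--282.

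\bibitem[MR]{MR} A. Molev, E. Ragoucy, \emph{Representations of reflection algebras}, Rev. Math. Phys. \textbf{14} (2002), 317--342. arXiv:math/0107213.

\bibitem[Ol]{Ol} G. Olshanskii, \emph{Twisted Yangians and infinite-dimensional classical Lie algebras}, Quantum Groups (Leningrad, 1990), Lecture Notes in Math. \textbf{1510}, Springer, 1992, 104--119.

\bibitem[Re1]{Re1} V. Regelskis, \emph{Twisted Yangians of split types BI, CI, DI and Drinfeld type current relations}, arXiv:2607.14692.

\bibitem[Re2]{Re2} V. Regelskis, \emph{Twisted Yangians of quasi-split type DI and Drinfeld type current relations}, arXiv:2611.08357.

\bibitem[Sk]{Sk} E. Sklyanin, \emph{Boundary conditions for integrable quantum systems}, J. Phys. A \textbf{21} (1988), 2375--2389.

\bibitem[We]{We} C. Wendlandt, \emph{The $R$-matrix presentation for the Yangian of a simple Lie algebra}, Comm. Math. Phys. \textbf{363} (2018), 289--332. arXiv:1709.08162.

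\end{thebibliography}

\end{document}
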